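\documentclass[preprint,aps,amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Discontinuous collapse of walks with up to 3 monomers per site
on finite-dimensional lattices with large coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a polymer represented by a walk which may visit each site up to
three times, with immediate reversals forbidden, on the lattice $\Z^d$,
$d\ge2$, with bonds of finite range $R$. The Bethe lattice solutions of this
model and the most recent simulations have led to the view that its collapse
transition is always continuous. We prove that the transition is
discontinuous whenever double occupancy is penalized and $R$ is large enough.
The free energy of a single chain then has a kink, at which the number of
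triply occupied sites per monomer jumps. This happens at finite $R$ and in
every dimension $d\ge2$. We also obtain in closed form the limits as
$R\to\infty$ of the transition line, of the jump and of the density of the
globule. The line is the one formed by critical endpoints in the Bethe lattice
solution. The proof is a contour argument, in which the weight of a globule of
arbitrary shape is bounded by cutting copies of it into pieces and joining
these so as to fill space.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A linear polymer in solution is commonly represented by a self-avoiding walk,
with an attraction between monomers which accounts for the quality of the
solvent \cite{f53,dg79}. When the attraction is strong enough, the extended
coil gives way to a globule of finite density. For a flexible chain this
collapse is expected to be continuous and to occur at a tricritical point, the
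$\theta$-point. It is less clear whether other short-range interactions can
make the collapse of a flexible chain discontinuous.

The question arises in the multiple monomers per site (MMS) model of Krawczyk
et al. \cite{kpor06}. Here the walk may visit each site up to $K$ times, and
only monomers on the same site interact. For $K=3$, sites with two and three
monomers have weights $e^{\beta_1}$ and $e^{\beta_2}$. We consider the RF
version of the model, in which immediate reversals are forbidden. The original
simulations suggested that, on the cubic lattice, part of its line of collapse
transitions is discontinuous.

Later work pointed in the opposite direction. After solutions for $K=2$ on the
Bethe and Husimi lattices \cite{ss07,oss08}, Oliveira, Stilck and Serra solved
the $K=3$ model on the Bethe lattice \cite{oss09}. They found a line of
tricritical points and, for $\beta_1<0$, a line of critical endpoints, and
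concluded that the collapse is continuous on both. The same conclusion was
reached when reversals are allowed \cite{os11}. Rodrigues and Oliveira
\cite{ro17} then simulated longer chains. They found only $\theta$-points on
the cubic lattice and only a crossover on the square lattice.

Discontinuous collapse driven by an attractive three-body term has been found
in a mean-field theory of heteropolymers \cite{tmm98}, and simulations of
trails on the triangular lattice show a discontinuous transition to a
crystalline phase \cite{dop10}. Among rigorous results, Bauerschmidt and Slade
\cite{bs20} obtained the tricritical phase diagram of a walk with on-site
interactions on the complete graph, where there is no geometry, and
P\'etr\'elis and Torri \cite{pt18} proved a collapse transition for prudent
walks. We know of no earlier proof of a transition for the $K=3$ MMS model on
a finite-dimensional lattice.

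In this paper we study the canonical $K=3$ model on $\Z^d$, with bonds of
finite range $R$. We prove that for each $\beta_1<0$ and all large $R$ the
free energy is not differentiable in $\beta_2$ at a point close to the line of
critical endpoints. The jump in its derivative has an explicit positive limit
as $R\to\infty$. Such a statement does not follow from convergence to a
mean-field formula, because analytic functions may converge to a function with
a kink. One has to show that fluctuations at finite $R$ do not round the
transition.

Our coarse graining and contours follow the theory of Kac potentials
\cite{lmp99}. That theory controls the pure phases by expansions. We have no
such expansion here, since both phases are expected to be massless and the
connectivity of the chain is a nonlocal constraint. Instead, we write the
model in terms of independent cells subject to hard constraints. We then bound
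the weight of a dense region by combining an inequality of Finner \cite{f92}
with a random tessellation known as the dead leaves model \cite{bgr06}.

In section \ref{defmod} we define the model and rewrite it in terms of cells.
The free energy and the discontinuous transition are obtained in section
\ref{tpm}. In section \ref{comp} the results are compared with the Bethe
lattice solution and the simulations, and section \ref{dc} contains final
discussions. The estimates on joining chains are proved in appendix
\ref{apjoin}, and the bound for dense regions in appendix \ref{apdense}.

\section{Definition of the model and description in terms of cells}
\label{defmod}

\subsection{Chains and rings}

Let $d\ge2$, and measure distances in the maximum norm. Two distinct sites of
$\Z^d$ are neighbors if their distance is at most $R$, so that the
coordination number is $q=(2R+1)^d-1$. We consider walks
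$x_1=0,x_2,\ldots,x_n$ with steps between neighbors and $x_{i+1}\ne x_{i-1}$,
which visit no site more than three times. The canonical partition function is
\begin{equation}
Z_n=\sum e^{\beta_1N_2+\beta_2N_3},
\end{equation}
where $N_i$ is the number of sites visited $i$ times. We put $u_0=u_1=1$,
$u_2=e^{\beta_1}$ and $u_3=e^{\beta_2}$. If $z$ is the activity of a monomer,
the weights of Ref.~\cite{oss09} are $\omega_i=z^iu_i$. We also define
\begin{equation}
U(y)=1+y+\frac{u_2}{2}y^2+\frac{u_3}{6}y^3,\qquad
\mu=\sup_{y>0}\frac{\ln U(y)}{y}\ge1 .
\label{mu}
\end{equation}
Throughout, $(\beta_1,\beta_2)$ lies in a fixed compact set and $R$ is
sufficiently large. The letter $C$ denotes large constants, which may change
from line to line and do not depend on $R$ or $n$.

It is convenient to give each site three {\em slots}. A {\em configuration} is
a finite graph whose vertices (monomers) are slots and whose edges (bonds)
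join slots on neighboring sites. Each monomer has at most two bonds, and these
must lead to different sites. The components are chains and rings, and a
monomer with $j$ bonds counts as $2-j$ {\em ends}. If site $x$ holds $\ell_x$
monomers, the weight is
\begin{equation}
W=\prod_x z^{\ell_x}u_{\ell_x}\frac{(3-\ell_x)!}{3!}.
\end{equation}
A walk may be placed in the slots in $\prod_x3!/(3-\ell_x)!$ ways. The oriented
chains of $n$ monomers starting at the origin therefore have total weight
$z^nZ_n$. Let $P_n$ be the total weight, for $z=1$, of the rings of $n$
monomers, counted up to translations. In appendix \ref{apjoin} we show that
\begin{equation}
f=\lim_{n\to\infty}\frac{\ln P_n}{n}=\lim_{n\to\infty}\frac{\ln Z_n}{n}
\label{f}
\end{equation}
exists, so we may work with rings. We call $f$ the free energy. It is convex
in $\beta_2$, and its one-sided derivatives in $\beta_2$ are denoted by
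$f'_\pm$. Where they agree, they give the limit of $\langle N_3\rangle/n$. The
critical activity is $z_c=e^{-f}$.

\subsection{Cells}

Let
\begin{equation}
w=\lceil(\ln R)^{4d}\rceil,\qquad \kappa=2w^6 .
\end{equation}
We divide the lattice into cubic {\em cells} of side $\lceil R/\kappa\rceil$,
with $N$ sites each. These are grouped into cubic {\em blocks} of $\kappa^d$
cells, with $V=N\kappa^d$ sites, and the blocks are grouped into cubic
{\em boxes} of $w^d$ blocks. Each of the three families is identified with
$\Z^d$. Two elements of a family are adjacent if they are at distance one, and
components refer to this adjacency. The neighborhood of an element consists of
the $3^d$ elements at distance at most one. The boundary $\partial S$ is the
set of elements whose neighborhood meets both $S$ and its complement.

A {\em type} is an ordered pair of cells $t=(c,c')$ at distance at most
$\kappa$. Every oriented bond has a type, and it joins equal or adjacent
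blocks. There are $Q=(2\kappa+1)^d$ types leaving each cell. A type is
{\em full} if the distance lies between $1$ and $\kappa-2$, in which case every
site of $c$ is a neighbor of every site of $c'$. The fraction of types which
are not full is $O(1/\kappa)$, and $QN=q[1+O(1/\kappa)]$. Note that $w$,
$\kappa$ and $Q$ grow only as powers of $\ln R$, whereas $V\ge R^2$.

A {\em state} $X$ of a cell consists of
\begin{enumerate}
\item a set of occupied slots;
\item an incoming and an outgoing type for each monomer, so that the monomers
are divided into $Q$ incoming classes and also into $Q$ outgoing classes;
\item an ordering of each class.
\end{enumerate}
If $m_t$ are the sizes of the $2Q$ classes, the weight of the state is
\begin{equation}
\varphi(X)=W\prod_t (m_t!)^{-1/2},
\end{equation}
where $W$ is the weight of the occupied slots. The weight of a collection of
states is the product of their weights.

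Suppose that the outgoing and incoming classes of a type have the same size
$m$. We then bond the $i$th member of one to the $i$th member of the other.
Each set of bonds arises from $m!$ pairs of orderings, and the two classes
carry the factor $1/m!$. The weight of an oriented ring is thus the total
weight of the collections of states which encode it. In this description the
cells interact only through hard constraints, and dropping constraints gives
upper bounds.

For a state with $\ell$ monomers and $T$ triply occupied sites, put
$\rho=\ell/N$, $\vartheta=T/N$ and $\pi_t=Qm_t/N$. Define
\begin{subequations}
\begin{gather}
G(y)=y-\ln U(y/\mu)\ge0,\qquad p(y)=\frac{u_3(y/\mu)^3}{6\,U(y/\mu)},\\
H=G(\rho)+\left(\sqrt\vartheta-\sqrt{p(\rho)}\right)^2,\qquad
J^{\rm out}=\frac1Q\sum_{t\ {\rm out}}\left(\sqrt{\pi_t}-\sqrt\rho\right)^2,
\end{gather}
\label{cost}
\end{subequations}
and define $J^{\rm in}$ in the same way. The function $G$ is the analog of the
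effective potential of Ref.~\cite{bs20}. A cell is {\em heavy} if
$\ell>\sqrt N$ and {\em light} otherwise. Its {\em cost} is
$E=H+(J^{\rm out}+J^{\rm in})/2$ if it is heavy, and $E=\vartheta$ if it is
light.

\begin{lemma}
\label{lcell}
For $z=1/(\mu QN)$,
\begin{subequations}
\begin{align}
\sum_X\varphi(X)\,e^{NE}&\le R^{CQ}e^{\sqrt N},\label{one}\\
\sum W\exp\Big(N\sum_cE_c\Big)&\le e^{Cn/\kappa}.\label{glob}
\end{align}
\end{subequations}
The first sum is over the states of one cell, and the second over the rings of
$n$ monomers through the origin.
\end{lemma}

We use the standard inequality
$\sum_i a_i\ln(a_i/b_i)\ge\sum_i(\sqrt{a_i}-\sqrt{b_i})^2$, valid when
$\sum a_i=\sum b_i$. Let $W_{\ell,T}$ be the total weight of the choices of
slots with given $\ell\ge1$ and $T$. Imagine the sites occupied independently,
by $i$ monomers with probability $u_i(\rho/\mu)^i/[i!\,U(\rho/\mu)]$. Then
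$W_{\ell,T}$ equals $(Q\ell)^{-\ell}U(\rho/\mu)^N$ times the probability of the
values $\ell,T$. By the Chernoff bound for the binomial variable $T$, this
probability is at most $\exp[-N(\sqrt\vartheta-\sqrt{p(\rho)})^2]$. Since
$\ell!\le e\sqrt\ell\,(\ell/e)^\ell$, we obtain
\begin{equation}
\ell!\,W_{\ell,T}\le e\sqrt\ell\;Q^{-\ell}e^{-NH}.
\label{slots}
\end{equation}
For given class sizes there are $\ell!^2$ ways to choose the classes and their
orderings. Also, $m!\ge(m/e)^m$ gives
$\prod_{t\ {\rm out}}m_t!\ge(\ell/eQ)^\ell e^{NJ^{\rm out}}$, and likewise for
the incoming classes. The states with given $\ell$, $T$ and $m_t$ therefore
weigh at most $e^2\ell\exp\{-N[H+(J^{\rm out}+J^{\rm in})/2]\}$. There are at
most $R^{CQ}$ values of these numbers, and $NE\le\sqrt N$ for light cells. This
proves Eq.~(\ref{one}).

For Eq.~(\ref{glob}), describe a ring by a closed path of $n$ cells and an
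assignment of slots to its visits. We drop all constraints on the assignment
except that the slots be distinct. For a heavy cell, the assignments weighted
by $e^{NH}$ contribute at most $R^CQ^{-\ell}$, by Eq.~(\ref{slots}). For a
light cell we place the monomers one at a time. Including the factor $e^T$,
this gives at most $[z(N+C\ell)]^\ell\le Q^{-\ell}e^{C\ell/\sqrt N}$. There are
at most $n/\sqrt N$ heavy cells, so a factor $R^{CQ}$ for each of them is
absorbed in $e^{Cn/\kappa}$. By the Cauchy--Schwarz inequality and reversal of
paths, it remains to show that
\begin{equation}
\sum_{\rm paths}Q^{-n}\exp\Big(N\sum_{c\ {\rm heavy}}J_c^{\rm out}\Big)
\le e^{Cn/\kappa}.
\label{paths}
\end{equation}
We use a mixture of the kind familiar in universal coding. Let each cell choose
independently a probability vector on its outgoing types. With probability
$1-1/\kappa$ it takes the uniform vector. Otherwise it takes a vector at random
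among the at most $R^{CQ}$ vectors of the form $(m_t/\ell)$ with $\ell\le3N$.
Now run the resulting Markov chain. For a given path, consider the event that
its light cells chose the uniform vector and its heavy cells chose their
empirical frequencies. This shows that the path has probability at least
$e^{-Cn/\kappa}$ times its term in Eq.~(\ref{paths}). The probabilities add up
to at most one, and the lemma follows.

\subsection{Cutting and joining}

A {\em piece} on a set $S$ of cells is a collection of states on $S$ with
finitely many monomers and two further properties. For each type inside $S$ the
two classes have equal sizes, and the bonds so defined form a configuration
without rings. A type with exactly one cell in $S$ is {\em cut}, and the
members of its class in $S$ are {\em stubs}.

Consider a family of pieces on disjoint sets. For a cut type, let $m$ and $m'$
be the sizes of its two classes, taken as zero in a cell which belongs to none
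of the sets. The {\em defect} $\Delta$ of the family is the sum of $|m-m'|$
over the full cut types and of $m+m'$ over the other cut types. The following
bound is proved in appendix \ref{apjoin}. It says that well matched pieces
cannot have a large total weight, since they could be joined into rings.

\begin{lemma}
\label{lglue}
There is a constant $A$ with the following property. Let $S_1,\ldots,S_r$ be
disjoint sets of cells. Let $\Sigma$ be a finite set of blocks, with $k$
components, which contains both cells of every cut type. Then, for $z=z_c$ and
$0<\eta<1$,
\begin{equation}
\sum\prod_i\varphi(X_i)\;R^{-A\Delta}e^{-2\eta n}\le e^{2R|\Sigma|}\eta^{-Ak}.
\label{glue}
\end{equation}
The sum is over the families of pieces $X_i$ on $S_i$ which have an even number
of stubs in each component of $\Sigma$, and $n$ is their number of monomers.
\end{lemma}

The parity condition will follow from a standard topological fact, for which we
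use the argument of Ref.~\cite{t13}. By $\diam\mathcal K$ we mean the number of
points on the longest side of the smallest rectangle containing $\mathcal K$.

\begin{lemma}
\label{ltop}
Let $S\subset\Z^d$, and let $\mathcal K$ be a finite component of a set
containing $\partial S$. There is a set $S_{\mathcal K}$ which separates two
adjacent points exactly when both lie in $\mathcal K$ and $S$ separates them.
It is contained in the smallest rectangle containing $\mathcal K$, and
$|S_{\mathcal K}|\le|\mathcal K|\diam\mathcal K$.
\end{lemma}

To see this, mark the adjacent pairs in $\mathcal K$ which $S$ separates. If
three mutually adjacent points are not all on the same side of $S$, they all
belong to $\partial S$, so all or none of them lie in $\mathcal K$. Hence every
triangle has an even number of marked sides. Every closed path is a sum of
triangles modulo 2, so it has an even number of marked steps. The marked pairs
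are therefore exactly those separated by some set. The exterior of the
rectangle is connected and contains no marked pair, so we may take this set to
avoid it. Each point of the set then lies on a line in the first coordinate
direction which meets $\mathcal K$, and this gives the bound on its size.

A {\em patch} on a set $S$ of blocks is the restriction to $S$ of an encoded
ring which has a monomer outside $S$. Patches are pieces, and restrictions of
patches are patches. By Lemma \ref{ltop}, a patch on $S$ has an even number of
stubs in each component of any finite set $\Sigma\supset\partial S$.

\section{Thermodynamic properties of the model}
\label{tpm}

\subsection{Free energy}

\begin{theorem}
\label{tfree}
Uniformly for $(\beta_1,\beta_2)$ in compact sets,
\begin{equation}
f=\ln q+\ln\mu+O(1/\kappa).
\label{free}
\end{equation}
\end{theorem}

The upper bound follows from Eq.~(\ref{glob}). For the lower bound, take
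$1/\kappa\le y\le C$, and put $\rho=yU'(y)/U(y)$. Let $Q'$ be the number of
full types leaving a cell. Choose integers $L_i=Nu_iy^i/[i!\,U(y)]+O(Q)$ with
$\sum L_i=N$, such that $\ell=\sum iL_i$ is a multiple of $Q'$. Consider the
states with $L_i$ sites occupied by $i$ monomers, in which all full classes
have size $\ell/Q'$ and the others are empty. By Stirling's formula their total
weight at $z_c$ is
\begin{equation}
\varphi_0=z_c^\ell\,N!\prod_i\frac{(u_i/i!)^{L_i}}{L_i!}\;
\frac{\ell!^2}{[(\ell/Q')!]^{Q'}}
=R^{O(Q)}\,U(y)^N\left(\frac{z_cQ'N\rho}{ey}\right)^{N\rho}.
\end{equation}
Fill a large cube of blocks with such states, and regard each cell as a piece.
Defects occur only at the surface of the cube. We apply Lemma \ref{lglue} with
$\Sigma$ formed by the cube and the adjacent blocks. Letting the cube grow and
then $\eta\to0$, we find $\ln\varphi_0\le2R$. Now divide by $N\rho$, and use
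$x-1\ge\ln x$ with $x=[\ln U(y)]/\rho$. The result is
\begin{equation}
\ln\left[z_cQ'N\,\frac{\ln U(y)}{y}\right]\le\frac{C}{\kappa}.
\end{equation}
The supremum in Eq.~(\ref{mu}) is approached within $C/\kappa$ in our range of
$y$, and $Q'N=q[1+O(1/\kappa)]$. This proves the theorem.

\subsection{Phase diagram}

From now on $\beta_1<0$ is fixed. We may write
\begin{equation}
e^y-U(y)=\frac{y^3}{6}\,[\psi(y)-u_3],\qquad
\psi(y)=\frac{3(1-u_2)}{y}+6\sum_{i\ge3}\frac{y^{i-3}}{i!}.
\label{psi}
\end{equation}
The function $\psi$ has $\psi''>0$ and diverges at $0$ and at $\infty$, so it
has a unique minimum. Call its position $\rho_*$ and its value $e^{\beta_*}$.
Then $\mu=1$ exactly when $\beta_2\le\beta_*$. At $\beta_2=\beta_*$ we have
$U(\rho_*)=U'(\rho_*)=e^{\rho_*}$, so that $\rho_*<3$ and
\begin{subequations}
\begin{eqnarray}
e^{\beta_1}&=&\frac{2(3-\rho_*)e^{\rho_*}-6-4\rho_*}{\rho_*^2},\\
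e^{\beta_*}&=&\frac{6\,[(\rho_*-2)e^{\rho_*}+\rho_*+2]}{\rho_*^3}.
\end{eqnarray}
\label{line}
\end{subequations}
On this line the supremum in Eq.~(\ref{mu}) is attained both as $y\to0$ and at
$y=\rho_*$. Differentiating at these two points, we see that $\ln\mu$ has left
derivative zero and right derivative
\begin{equation}
\theta_*=\frac{p(\rho_*)}{\rho_*}
=\frac{\rho_*-2+(\rho_*+2)e^{-\rho_*}}{\rho_*}>0
\label{theta}
\end{equation}
with respect to $\beta_2$. For example, $\rho_*=2$ gives
$e^{\beta_1}=(e^2-7)/2$, $e^{\beta_*}=3$ and $\theta_*=2e^{-2}\approx0.27$. Our
main result is that this kink is already present at finite range.

\begin{theorem}
\label{tmain}
Let $d\ge2$, $\beta_1<0$ and $0<\alpha<\theta_*/4$. For all sufficiently large
$R$ there is a value $\beta_c$ of $\beta_2$, with $|\beta_c-\beta_*|\le w^{-3}$,
such that
\begin{equation}
f'_-(\beta_c)\le\alpha,\qquad |f'_+(\beta_c)-\theta_*|\le\alpha .
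\label{jump}
\end{equation}
In particular, $f$ is not differentiable at $\beta_c$.
\end{theorem}

The proof occupies the next two subsections, where the constants $C$ may also
depend on $\beta_1$ and $\alpha$. Put
\begin{equation}
\epsilon=w^{-3},\qquad \delta=w^{-1/2-1/(2d)}.
\end{equation}
We take $|\beta_2-\beta_*|\le2\epsilon$ and evaluate all weights at $z=z_c$.
The costs $E$ and the functions $G$ and $p$, however, will always be those for
$\beta_2=\beta_*$. Theorem \ref{tfree} gives $|\ln(z_cQN)|\le C\epsilon$, so
Lemma \ref{lcell} becomes
\begin{equation}
\sum_X\varphi(X)e^{NE}\le e^{C\epsilon N},\qquad
\sum W\exp\Big(N\sum_cE_c\Big)\le e^{C\epsilon n}.
\label{window}
\end{equation}
From Eq.~(\ref{psi}) we also have
\begin{equation}
G(\rho)\ge C^{-1}\min(\rho,|\rho-\rho_*|)^2,\qquad 0\le\rho\le3 .
\label{wells}
\end{equation}

\subsection{Dense and dilute regions}

The deviations of a cell from the two pure phases are measured by
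\begin{equation}
\sigma_+=|\vartheta-p(\rho_*)|+\frac1Q\sum_t|\pi_t-\rho_*|,\qquad
\sigma_0=\rho ,
\end{equation}
where $t$ runs over the $2Q$ classes. Both are bounded by a constant, and
$|\rho-\rho_*|\le\sigma_+$. For a block or a box, $\sigma_+$ and $\sigma_0$
denote averages over its cells. A box is {\em hot} if the costs of its cells
add up to at least $\kappa^dw^{d-3/2}$. It is {\em bad} if its neighborhood
contains a hot box, and {\em good} otherwise.

\begin{lemma}
\label{lbox}
For any ring, the good boxes may be labeled dense or dilute so that adjacent
good boxes have the same label, $\sigma_+\le C\delta$ for dense boxes, and
$\sigma_0\le C\delta$ for dilute boxes. The dilute boxes together contain at
most $CNw\sum_cE_c$ triply occupied sites.
\end{lemma}

Call a cell high if $\rho>\rho_*/2$, and low otherwise. Let $t=(c,c')$ be a
type with $c$ high and $c'$ low. Consider
$G(\rho_c)+(\sqrt{\pi_t}-\sqrt{\rho_c})^2$, and add the same expression for
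$c'$ if that cell is heavy. The result is at least $1/C$. For heavy $c'$ this
follows from Eq.~(\ref{wells}), and for light $c'$ from $\pi_t\le Q/\sqrt N$.

Now take the neighborhood of a good box, and let
$\mathcal E=\kappa^{-d}\sum E_c\le3^dw^{d-3/2}$, the sum being over its cells.
By the previous remark, it contains at most $C\kappa^{2d}\mathcal E$ types
which join a high to a low cell. Divide it into cubes of $(\kappa/2)^d$ cells,
and label each cube high or low according to the majority of its cells. Any two
cells in the same cube or in adjacent cubes form a type. Hence at most
$C\kappa^d\mathcal E$ cells disagree with their cube, and at most $C\mathcal E$
faces separate cubes with different labels.

The edge-isoperimetric inequality \cite{bl91} states that, if a cubic grid is
divided into two parts joined by $F$ edges, the smaller part has at most
$CF^{d/(d-1)}$ points. It follows that one of the two kinds of cells is rare,
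its number being at most
\begin{equation}
C\kappa^d\big(\mathcal E+\mathcal E^{d/(d-1)}\big)
\le C\kappa^d\min(\delta w^d,\,w\mathcal E).
\label{rare}
\end{equation}
We call the box dense if the low cells are rare, and dilute otherwise. The
neighborhoods of adjacent good boxes overlap, so their labels agree.

By Eq.~(\ref{wells}) and the Cauchy--Schwarz inequality, a high cell has
$\sigma_+\le C\sqrt E$ and a low cell has $\sigma_0\le C\sqrt E+N^{-1/2}$. The
average of $\sqrt E$ over a good box is at most $w^{-3/4}\le\delta$. Together
with Eq.~(\ref{rare}), this bounds the deviations. Finally, a low cell has
$\vartheta\le CE$. For a light cell this is the definition of $E$, and for a
heavy one it follows from $p(\rho)\le C\rho^3\le CG(\rho)$. The number of high
cells in dilute boxes is at most $Cw\sum_cE_c$ by Eq.~(\ref{rare}), which
completes the proof.

We also need a bound on the weight of a dense region. Its error must be of the
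order of the surface, because an error proportional to the volume, however
small, would be useless for large regions. For an integer $M\ge1$ put
\begin{equation}
\eta=R^{-2d}M^{-2},\qquad \lambda=AV\ln R .
\label{eta}
\end{equation}
Note that $\eta^{-k}\le R^{CMk}$ for all $k\ge0$, with $C$ independent of $M$.
The next lemma is proved in appendix \ref{apdense}.

\begin{lemma}
\label{ldense}
Let $\Lambda$ be a finite nonempty set of blocks. Let $\Gamma\supset\partial
\Lambda$ be a finite set of blocks whose components have at least $M$ blocks
each. The patches on $\Lambda$ which satisfy
\begin{equation}
\sum_{b\in\Lambda\cap\partial\Lambda}\sigma_+(b)
+\frac{|\partial\Lambda|}{|\Lambda|}\sum_{b\in\Lambda}\sigma_+(b)\le\xi
\label{xi}
\end{equation}
have total weight at most
$\exp(\lambda\xi+C\lambda|\Gamma|/\kappa+6\eta V|\Lambda|)$.
\end{lemma}

\subsection{Order of the transition}

We will show that, for $|\beta_2-\beta_*|\le\epsilon$,
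\begin{equation}
f'_-(\beta_2)\ge\alpha\quad\Longrightarrow\quad f'_+(\beta_2)>\theta_*-\alpha .
\label{gap}
\end{equation}
Assume, then, that $f'_-(\beta_2)\ge\alpha$, and consider the rings of $n$
monomers through the origin. Their total weight is $e^{o(n)}$. We call a set of
rings {\em negligible} if its weight decays exponentially in $n$, at a rate
which may depend on $R$.

The rings with $N_3<\alpha n/2$ are negligible, by the Chernoff bound with
$\beta_2$ slightly decreased. The rings with $N\sum E_c>n/w^2$ are negligible
by Eq.~(\ref{window}). We discard both sets. By Lemma \ref{lbox}, each
remaining ring has at most $Cn/w$ triply occupied sites in dilute boxes. With
$n_0=n/(Vw^d)$, it therefore has at least $\alpha n_0/3$ boxes which are dense
or bad.

{\em Contours.} A contour is a component of the union of the neighborhoods of
the bad boxes. Let $s(M)$ be the number of bad boxes in contours with diameter
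at least $M$, where $M$ runs over $1,2,4,\ldots$. A ring is {\em $M$-regular}
if
\begin{equation}
s(M')\le\delta n_0/M'^2\quad\mbox{for all powers of two } M'<M .
\end{equation}
Every ring is $1$-regular. Fix $M$ and an $M$-regular ring. Call a contour
large if its diameter is at least $M$, and small otherwise. Let $\Gamma$ be the
union of the large contours, and $B$ the set of its $s=s(M)$ bad boxes. Then
$\Gamma$ has at most $3^ds$ boxes and $k\le3^ds/M$ components, and $B$ contains
at least $3^{-d}s$ hot boxes.

Let $D$ be the set of dense boxes. Its boundary lies in the contours, so $D$ is
the sum modulo 2 of the sets $D_{\mathcal K}$ given by Lemma \ref{ltop}. Let
$D_M$ be this sum restricted to large contours. If $\mathcal K$ is small, a
large contour lies either inside or outside $D_{\mathcal K}$, and it is too
large to lie inside. Thus $D_M$ coincides with $D$ on $\Gamma$. Moreover, $D_M$
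is determined by $\Gamma$ and the labels of its boxes.

For $M=1$ we have $D_M=D$. For $M\ge2$, regularity gives $|D|\ge\alpha n_0/4$,
and the number of boxes at which $D_M$ and $D$ differ is at most
\begin{equation}
\sum_{M'<M}2M'\,3^ds(M')\le C\delta n_0 .
\label{small}
\end{equation}
In both cases the average of $\sigma_+$ over $D_M$ is at most $C\delta$. For
$M\ge2$ we also have $|D_M|\ge\alpha n_0/5$, and hence $s\ge1$. In what follows
we only need rings with $s\ge1$.

{\em Cutting the ring.} For $1\le j\le w/3$, let $B^j$ be the set of blocks at
distance at most $j$ from the blocks of $B$. Let $\Lambda_+$ consist of the
remaining blocks in $D_M$, and $\Lambda_0$ of all other blocks. A box adjacent
to a dense one is dense or bad, so $\Lambda_+$ and $\Lambda_0$ are not adjacent.
Their boundary blocks form the layer at distance exactly $j+1$ from $B$. This
layer has at most $Cw^{d-1}s$ blocks. They lie in dense boxes of $\Gamma$ if
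they belong to $\Lambda_+$, and in dilute boxes of $\Gamma$ otherwise. The
layers for different $j$ are disjoint, so by Lemma \ref{lbox} we may choose $j$
such that
\begin{equation}
\sum_{b\in\Lambda_+\cap\partial\Lambda_+}\sigma_+(b)
+\sum_{b\in\Lambda_0\cap\partial\Lambda_0}\sigma_0(b)\le C\delta w^{d-1}s .
\label{layer}
\end{equation}
Each box of $D_M$ keeps at least a fraction $3^{-d}$ of its blocks in
$\Lambda_+$. The average of $\sigma_+$ over $\Lambda_+$ is therefore at most
$C\delta$, and in particular $V|\Lambda_+|\le Cn$. The ring has monomers in the
hot boxes, so its restrictions to $\Lambda_+$ and $\Lambda_0$ are patches.

Fix $\Gamma$, its labels and $j$, and sum over the states in the three regions
independently.
\begin{enumerate}
\item In $B^j$ the total cost is at least $3^{-d}\kappa^dw^{d-3/2}s$, and there
are at most $(3\kappa w)^ds$ cells. By Eq.~(\ref{window}) and
$\epsilon=w^{-3}$, this region contributes at most $\exp(-Vw^{d-3/2}s/C)$.

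\item In $\Lambda_+$, if it is not empty, we use Lemma \ref{ldense} with
$\xi=C\delta w^{d-1}s$. The contribution is at most
$\exp(C\lambda\delta w^{d-1}s+C\eta n)$.

\item In $\Lambda_0$ we use Lemma \ref{lglue} for a single patch, with $\Sigma$
formed by the blocks of $\Gamma$. The defect is the number of stubs, which is
at most $CV\delta w^{d-1}s$ by Eq.~(\ref{layer}). This gives the same bound as
for $\Lambda_+$.
\end{enumerate}
The first factor dominates, because $\delta\ln R\le w^{-1/2}/\ln R$.

It remains to count the contours. Follow the ring from the origin, and record
the box through which it first enters each large contour. The successive
displacements $y_1,\ldots,y_k$ of these boxes satisfy $\sum\|y_i\|\le n$. The
number of such sequences is at most
\begin{equation}
e^{\eta n}\Big(\sum_{y\in\Z^d}e^{-\eta\|y\|}\Big)^k
\le e^{\eta n}(C/\eta)^{dk}\le e^{\eta n}R^{Cs}.
\end{equation}
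The number and shapes of the contours, their labels and $j$ contribute a
further factor $R^{Cs}$. We conclude that the $M$-regular rings with
$s(M)=s\ge1$ have weight at most
\begin{equation}
e^{-s+C\eta n},
\label{peierls}
\end{equation}
with $C$ independent of $M$.

{\em Exclusion of intermediate states.} If a ring is $M$-regular but not
$2M$-regular, then $s>\delta n_0/M^2$. By Eq.~(\ref{eta}) this implies
$C\eta n\le s/2$, so these rings are negligible. Hence, for each fixed $M$, all
rings are $M$-regular apart from a negligible set.

Suppose now that $f'_+(\beta_2)\le\theta_*-\alpha$. Choose $0<\tau<\epsilon$ so
small that $f(\beta_2+\tau)-f(\beta_2)\le\tau(\theta_*-\alpha/2)$. For $M\ge2$,
the region $\Lambda_+$ holds $n_+\ge n/C$ monomers and
$T_+=[\theta_*+O(\delta)]n_+$ triply occupied sites. Compare the weight of a
patch on $\Lambda_+$ with its weight at $\beta_2+\tau$ and at the critical
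activity which corresponds to that value. The ratio is
\begin{equation}
\exp\{-\tau T_++[f(\beta_2+\tau)-f(\beta_2)]\,n_+\}\le e^{-\tau n/C}.
\end{equation}
Lemma \ref{ldense} also holds at $\beta_2+\tau$, so the bound (\ref{peierls})
may be multiplied by $e^{-\tau n/C}$. We now take $M$ so large that $\eta$ is
much smaller than $\tau$. The $M$-regular rings are then negligible as well.
This is impossible, since the total weight is $e^{o(n)}$, and
Eq.~(\ref{gap}) is proved.

To finish, note that Theorem \ref{tfree} and convexity give
\begin{equation}
f'_+(\beta_*-\epsilon)\le C\epsilon,\qquad
f'_-(\beta_*+\epsilon)\ge\theta_*-C\epsilon ,
\end{equation}
because $1/\kappa=\epsilon^2/2$. Therefore
$\beta_c=\inf\{\beta_2:f'_+(\beta_2)>\alpha\}$ lies in
$[\beta_*-\epsilon,\beta_*+\epsilon)$, and $f'_-(\beta_c)\le\alpha$. Applying
Eq.~(\ref{gap}) for $\beta_2$ decreasing to $\beta_c$ gives
$f'_+(\beta_c)\ge\theta_*-\alpha$. Finally, $f'_+(\beta_c)$ is at most the slope
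of the chord from $\beta_c$ to $\beta_*+a$, for any fixed $a>0$. As
$R\to\infty$ this slope tends to $a^{-1}\ln\mu(\beta_*+a)$, which is below
$\theta_*+\alpha$ for small $a$. This proves Theorem \ref{tmain}.

\subsection{The globule}

The same argument shows that the transition is a collapse. For
$\beta_c<\beta_2\le\beta_*+\epsilon$ we have $f'_-\ge\theta_*-\alpha$. Fix any
$M\ge2$. With probability tending to one as $n\to\infty$, a ring is
$2M$-regular and has $N_3\ge(\theta_*-2\alpha)n$. By Lemma \ref{lbox} and
Eq.~(\ref{small}), at most $C\delta n$ of its triply occupied sites lie outside
$D_M$. Inside $D_M$ there are $\theta_*+O(\delta)$ of them per monomer.

The region $D_M$ thus holds at least $(1-3\alpha/\theta_*)n$ monomers, at mean
density $\rho_*+O(\delta)$, and its boundary contains at most $Cn/M^2$ sites.
Since $M$ is arbitrary, most of the ring forms a dense phase whose ratio of
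surface to volume vanishes as $n\to\infty$. For $\beta_2<\beta_c$, on the other
hand, $f'_+\le\alpha$, so that dense boxes hold at most a fraction
$2\alpha/\theta_*$ of the monomers, with probability tending to one.

\section{Comparison with the Bethe lattice solution and the simulations}
\label{comp}

Equation (\ref{free}) is the large $q$ form of the solution of
Ref.~\cite{oss09}. To see this, put $z=\zeta/q$ and $y=\zeta qR_1^2/2$ in that
solution, where $R_1$, $R_2$ and $R_3$ are its ratios of partial partition
functions. To leading order in $1/q$ the terms with $R_2$ and $R_3$ drop out,
and the bulk free energy becomes $y/\zeta-\ln U(y)$. The non-polymerized phase
$y=0$ is the minimum exactly for $\zeta\le1/\mu$. On the line (\ref{line}) this
phase is critical and coexists with a phase of density $\rho_*$. That line is
thus the limit of the line of critical endpoints, and it ends at the
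multicritical point $\beta_1=\beta_2=0$ as $\rho_*\to0$.

The canonical free energy is fixed by the boundary of the non-polymerized
phase, which is formed by the critical and coexistence surfaces. It was noticed
in Ref.~\cite{os11} that these surfaces meet at an angle on the line of critical
endpoints. Such an angle is a kink in $-\ln z_c$. The line should therefore be
read as a discontinuous canonical transition, although the polymerization
transition which ends on it is continuous. Theorem \ref{tmain} shows that this
discontinuity survives the fluctuations of a finite-dimensional lattice.

The simulations \cite{kpor06,ro17} concern the square and cubic lattices, with
$q=4$ and $q=6$, and our theorem neither confirms nor contradicts them. It does
show that the continuous collapse reported in Ref.~\cite{ro17} for $\beta_1<0$
is not a general property of the model in three dimensions. In that work, the
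apparent absence of a transition on the square lattice was tentatively
attributed to the non-planarity of the walks, with the coordination number
mentioned as another possible factor. Our walks are far from planar, and they
have a sharp collapse transition in two dimensions. Non-planarity alone,
therefore, does not suppress the transition.

\section{Final discussions and conclusion}
\label{dc}

We have proved that a single flexible chain with at most three monomers per
site, and with on-site interactions only, collapses discontinuously on lattices
of any dimension $d\ge2$ when the bonds have a large enough finite range. This
holds for every $\beta_1<0$. The limits of the transition line, of the density
of the globule and of the jump are given by Eqs.~(\ref{line}) and
(\ref{theta}). The cluster expansion and reflection positivity are not used,
and the comparison with the pure phases relies only on the definition of $z_c$.

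The range required by the proof is very large, and it depends on $\beta_1$. The
order of the transition for first-neighbor bonds at strongly negative
$\beta_1$ remains open, as does the behavior at finite $R$ on the tricritical
line and near the multicritical point. We have also not determined the size
exponent of the chain below $\beta_c$. Since the form of $U$ enters mainly
through Eq.~(\ref{wells}), we expect the method to apply to other on-site
interactions whose effective potential has two nondegenerate wells.

\appendix

\section{Joining of chains}
\label{apjoin}

\subsection*{Free energy of rings}

We adapt the concatenation argument of Hammersley \cite{h61}. Let $x$ be the
lexicographically largest site of a ring of $n$ monomers, and let
$\mathbf 1=(1,\ldots,1)$. The two bonds of a monomer at $x$ lead to different
sites, so one of them leads to a site $y\ne x-R\mathbf 1$. Remove this bond.
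Both $x$ and $y$ have a neighbor lexicographically larger than $x$, which for
$y$ may be taken as $y+R\mathbf 1$.

Place a second ring, of $m$ monomers, with its smallest site at
$x+(10R,0,\ldots,0)$, and open it in the same way. Join the two chains into a
ring by 100 new monomers, on distinct sites which lie between the two rings in
the lexicographic order. Given $n$, both rings may be recovered from the result.
Hence $P_nP_m\le3^{100}P_{n+m+100}$, and the sequence $3^{-100}P_{n-100}$ is
supermultiplicative. The first limit in Eq.~(\ref{f}) therefore exists. Clearly
$0\le f\le\ln(Cq)$, so that
\begin{equation}
R^{-C}\le z_c\le1,\qquad P_nz_c^n\le R^C .
\label{ring}
\end{equation}

\subsection*{Closing the ends}

Let $\Sigma$ be a finite set of blocks with $k$ components. Consider the
configurations without rings whose ends all lie in $\Sigma$, an even number in
each component. If $h$ is the number of ends, we claim that at $z=z_c$
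\begin{equation}
\sum W\,R^{-Ch}e^{-2\eta n}\le e^{R|\Sigma|}\eta^{-Ck},\qquad 0<\eta<1 .
\label{join}
\end{equation}
We absorb the factor $e^{-2\eta n}$ in the activity, and turn each
configuration into a set of rings in three steps. The {\em halo} of a monomer
is the set of sites occupied by the monomers at most two bonds away from it. A
halo meets at most 75 halos. Put $C_0=200$.

\begin{enumerate}
\item {\em Pairing.} If a cell contains more than $C_0$ ends, two of them have
disjoint halos and belong to different chains. We bond them, and repeat until
each cell has at most $C_0$ ends.

\item {\em Making room.} If a cell of $\Sigma$ has more than $2N$ monomers,
orient the chains. At least $N/Q^2$ monomers of the cell have the same incoming
and outgoing types, and we choose two of them with disjoint halos. Delete both,
bond their predecessors to each other, and bond their successors to each other.
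The ends do not change, and no ring is formed: if the two monomers were on the
same chain, the part between them is merely reversed. After at most $C$ such
moves per cell, each cell of $\Sigma$ has enough free slots for the next step.

\item {\em Transport.} In each component of $\Sigma$ choose a rooted spanning
tree of adjacent cells, and go through the cells from the leaves to the root. In
each cell, pair ends as in the first step until at most $C_0$ remain. Then
extend each remaining end by a new monomer in the parent cell, avoiding a
reversal. At the root an even number of ends is left, at most $C_0$. Close them
in pairs, each pair by two new monomers in the root cell.
\end{enumerate}

The result consists of at most $C_0k$ rings, each containing one of the closing
paths in a root cell. At most $C(h+\kappa^d|\Sigma|)$ monomers and bonds have
been added or removed, all in blocks of $\Sigma$ or adjacent to it. Each
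alteration changes the weight by a factor at most $R^C$, by Eq.~(\ref{ring}).
The original configuration is determined by the result and the set
$\mathcal D$ of alterations. There are at most $R^C|\Sigma|$ possible
alterations, so $\sum_{\mathcal D}R^{-C'|\mathcal D|}\le e^{|\Sigma|}$ for a
large constant $C'$. The left side of Eq.~(\ref{join}) is therefore at most
$R^{C\kappa^d|\Sigma|}$ times the total weight of these sets of rings, at
activity $z_ce^{-2\eta}$.

Rings which share a site interact, so we merge them by the exchange used by
Kotzig for Eulerian tours \cite{k68}. Take two monomers of different rings on
the same site, with bonds to the sites $x_1\ne x_2$ and $x_3\ne x_4$. At least
one of the pairings $\{x_1,x_3\},\{x_2,x_4\}$ and $\{x_1,x_4\},\{x_2,x_3\}$
contains no reversal. It merges the two rings and leaves the weight unchanged.
After at most $C_0k$ exchanges no two rings share a site. A final configuration
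with $n$ monomers has at most
\begin{equation}
\sum_{j\le C_0k}\binom nj C^j\le e^{\eta n}(C/\eta)^{C_0k}
\end{equation}
preimages, and its weight is the product of the weights of its rings. By
Eq.~(\ref{ring}), the rings through a given root cell contribute at most
$N\sum_nnP_nz_c^ne^{-\eta n}\le R^C\eta^{-2}$. At most $C_0$ rings are assigned
to each root, and Eq.~(\ref{join}) follows.

\subsection*{Proof of Lemma \ref{lglue}}

Fix the monomers, the oriented bonds inside the pieces and the types of the
stubs, and sum over the orderings of the classes. This gives $W$ times a factor
$\sqrt{m!\,m'!}$ for each cut type.

For each full cut type let $m_0=\max[\min(m,m')-C_0,0]$. Bond $m_0$ of its
outgoing stubs, one at a time and in a fixed order, to incoming stubs. At each
step fewer than $C_0$ partners would close a ring or create a reversal, so there
are at least $m_0!$ ways to do this. Furthermore,
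\begin{equation}
\sqrt{m!\,m'!}\le m_0!\,(3N)^{|m-m'|+C_0}.
\end{equation}
For the other cut types we add no bonds, and use
$\sqrt{m!\,m'!}\le(3N)^{m+m'}$.

We obtain configurations without rings, with
$h\le\Delta+2C_0Q\kappa^d|\Sigma|$ ends. Each new bond removes two stubs from
one component of $\Sigma$, so the parity condition is preserved. The data fixed
above may be recovered from the configuration once we specify the orientations
of its chains and the types of its ends. There are at most $(2Q)^h$ ways to do
so. Equation (\ref{glue}) now follows from Eq.~(\ref{join}), if $A$ is large
enough.

\subsection*{Open chains}

Here the constants may depend on $R$. Opening a ring shows that
$Z_n\ge P_n/C$. For the converse, choose $x$ such that the chains from $0$ to
$x$ carry at least a fraction $(2Rn+1)^{-d}$ of $Z_n$, and take two such
chains. Summed over all translations $v$ of the second chain, there are $n^2$
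coincidences between their monomers. Since $d\ge2$, some $v\in[0,n^{2/3}]^d$
gives at most $n^{2/3}$ coincidences. Translate the second chain by $v$, and
delete those of its monomers which lie on sites of the first.

Let $\Sigma$ consist of the neighborhoods of the blocks of the deleted monomers,
and of two shortest paths of blocks, from $0$ to $v$ and from $x$ to $x+v$. Each
deletion changes the number of ends in one component of $\Sigma$ by an even
number, so the parity condition holds. Both $h$ and $|\Sigma|$ are at most
$Cn^{2/3}$. The number of choices of $\Sigma$, the change of weight and the
number of ways to recover the two chains are each at most $n^{Cn^{2/3}}$.
Equation (\ref{join}) with $\eta=1/n$ gives $(z_c^nZ_n)^2\le n^{Cn^{2/3}}$,
which completes the proof of Eq.~(\ref{f}).

\section{Weight of a dense region}
\label{apdense}

We prove Lemma \ref{ldense} using the following inequality \cite{f92}. Consider
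a product of finite measures $\varphi_b$, $b\in\Lambda$. Let $\gamma_S\ge0$ be
weights on the subsets of $\Lambda$, with $\sum_{S\ni b}\gamma_S=1$ for every
$b$. If each $F_S\ge0$ depends only on the variables in $S$, then
\begin{equation}
\int\prod_SF_S^{\gamma_S}\prod_{b\in\Lambda}d\varphi_b
\le\prod_S\Big(\int F_S\prod_{b\in S}d\varphi_b\Big)^{\gamma_S}.
\label{finner}
\end{equation}
Our variables are the states of the blocks. We take
$F_S=\exp[-\lambda\sum_{b\in S\cap\partial S}\sigma_+(b)]$ if the states on $S$
form a patch, and $F_S=0$ otherwise. Its integral $Y(S)$ is invariant under
translations of $S$ by whole blocks.

\subsection*{The random tessellation}

Let $\Omega$ be a large cube of blocks. Order the translates $\Lambda+v$ by
independent uniform random times. Let $S_v$ be the set of blocks of $\Omega$ for
which $\Lambda+v$ is the earliest translate covering them. The sets $S_v$
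partition $\Omega$. For nonempty $S\subset\Lambda$ define
\begin{equation}
\gamma_S=\frac{|\Lambda|}{|\Omega|}\sum_v{\rm Prob}\,(S_v=S+v).
\end{equation}
Each block is covered by $|\Lambda|$ translates, which are equally likely to be
the earliest. Hence $\sum_{S\ni b}\gamma_S=1$ for every $b\in\Lambda$.

Let $\chi_b\le1$ be the sum of $\gamma_S$ over the sets with
$b\in S\cap\partial S$. Suppose that $b\in\Lambda\setminus\partial\Lambda$ and
$b+v\in S_v\setminus\partial\Omega$. Then $b+v$ belongs to $\partial S_v$ only
if an earlier translate covers a block adjacent to it. At most
$|\partial\Lambda|$ translates cover an adjacent block without covering $b+v$.
Each of them precedes $\Lambda+v$ with conditional probability
$1/(|\Lambda|+1)$. Therefore
\begin{equation}
\chi_b\le\frac{|\partial\Lambda|}{|\Lambda|}+\frac{|\partial\Omega|}{|\Omega|},
\qquad b\in\Lambda\setminus\partial\Lambda .
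\end{equation}
A patch satisfying Eq.~(\ref{xi}) thus has
$\prod_SF_S^{\gamma_S}\ge e^{-\lambda\xi-o(1)}$, where $o(1)$ vanishes as
$\Omega$ grows. By Eq.~(\ref{finner}), the total weight $\mathcal W$ of these
patches satisfies
\begin{equation}
\ln\mathcal W\le\lambda\xi+\frac{|\Lambda|}{|\Omega|}
\Big\langle\sum_v\ln Y(S_v)\Big\rangle+o(1),
\label{avg}
\end{equation}
where the brackets denote the average over the random order.

\subsection*{The seam}

We say that $v$ {\em marks} a block $b\in\Omega$ if $b\in\Gamma+v$ and some
block in the neighborhood of $b$ is not covered by any translate earlier than
$\Lambda+v$. Let $\Sigma$ consist of $\partial\Omega$ and the marked blocks. A
given block is uncovered before $\Lambda+v$ with probability at most
$1/|\Lambda|$, so that
\begin{equation}
\langle|\Sigma|\rangle\le|\partial\Omega|+3^d|\Omega|\,|\Gamma|/|\Lambda| .
\label{seam}
\end{equation}

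Consider the earliest translate $\Lambda+v'$ which meets the neighborhood of a
block $b\in\Omega$. If it does not cover the whole neighborhood, then
$b\in\partial\Lambda+v'\subset\Gamma+v'$, and so $v'$ marks $b$. This remark
has two consequences. The first is that $\Sigma$ contains $\partial S_v$ for
every $v$.

The second is that every component $\mathcal K$ of $\Sigma$ has at least $M$
blocks. This is clear if $\mathcal K$ meets $\partial\Omega$. Otherwise, let $v$
be the earliest vector which marks a block of $\mathcal K$, and let
$b\in\mathcal K$ be any block marked by $v$. No earlier translate meets the
neighborhood of $b$, since by the remark an earlier vector would then mark $b$.
In particular $b$ is uncovered before $\Lambda+v$, so $v$ also marks all the
blocks of $\Gamma+v$ adjacent to $b$. Hence $\mathcal K$ contains a whole
component of $\Gamma+v$. It follows that $\Sigma$ has $k\le|\Sigma|/M$
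components.

\subsection*{Joining the patches}

For a given order, choose a patch on each $S_v$. The family satisfies the parity
condition of Lemma \ref{lglue}, and has at most $3V|\Omega|$ monomers. To bound
its defect, compare the size of each cut class with $N\rho_*/Q$. Since only a
fraction $O(1/\kappa)$ of the types are not full,
\begin{equation}
\Delta\le V\sum_v\sum_{b\in S_v\cap\partial S_v}\sigma_+(b)
+CV\left(\frac{|\Sigma|}{\kappa}+|\partial\Omega|\right).
\end{equation}
With $\lambda=AV\ln R$, the factors $F_{S_v}$ supply the part of $R^{-A\Delta}$
which corresponds to the first term. Also,
$e^{2R|\Sigma|}\eta^{-Ak}\le e^{C\lambda|\Sigma|/\kappa}$. Lemma \ref{lglue}
therefore gives
\begin{equation}
\sum_v\ln Y(S_v)\le C\lambda\left(\frac{|\Sigma|}{\kappa}
+|\partial\Omega|\right)+6\eta V|\Omega| .
\end{equation}
We substitute this and Eq.~(\ref{seam}) into Eq.~(\ref{avg}), and let $\Omega$
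grow. The result is
$\ln\mathcal W\le\lambda\xi+C\lambda|\Gamma|/\kappa+6\eta V|\Lambda|$, which is
Lemma \ref{ldense}.

\end{document}
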